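\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\overline\partial}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dvol{dvol}
\DeclareMathOperator\loc{loc}
\DeclareMathOperator\Sub{Sub}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hermitian-Einstein equations with measurable coefficients]{Hermitian-Einstein equations with\\ measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

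\begin{abstract}
We solve the Hermitian-Einstein equation for stable bundles on the complement of an arbitrary closed subset of a compact complex manifold, when the base metric is only measurable and comparable to a smooth one. The degree is defined by a weight, which always exists and replaces the Gauduchon or sign condition. We assume that the weight is locally bounded below, or that the data are algebraic, or that the base is a compact surface. In particular, the Kobayashi-Hitchin correspondence holds for every such measurable metric on a projective manifold or a compact complex surface. In the algebraic case the destabilizing sheaf comes from a count of dimensions, which replaces the regularity theorem of Uhlenbeck-Yau.
\end{abstract}
\maketitle

\section{Introduction}
A Hermitian metric $H$ on a holomorphic vector bundle $(E,\ol\pa_E)$ of rank $r$ over a Hermitian manifold $(X,g)$ is Hermitian-Einstein (HE for short) if its Chern curvature satisfies
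\begin{equation}\label{HE}
\Lambda F_H^\perp=\Lambda F_H-\frac{\tr\Lambda F_H}{r}\id_E=0,
\end{equation}
where $\Lambda$ is contraction with the fundamental form $\omega$ of $g$. When $X$ is compact and $g$ is smooth, an indecomposable bundle carries such a metric exactly when it is stable. This is the Kobayashi-Hitchin correspondence. Its existence part is due to Narasimhan-Seshadri \cite{NS}, Donaldson \cite{Do85} and Uhlenbeck-Yau \cite{UY}, and to Buchdahl \cite{Bu} and Li-Yau \cite{LY} for non-K\"ahler metrics.

Noncompact bases were treated by Simpson \cite{Si}, Mochizuki \cite{Mo} and Zhang-Zhang-Zhang \cite{ZZZ}. Our starting point is the theorem of Wu-Zhang \cite[Theorem 1.1]{WZ}. There $X=M\setminus\Sigma$, with $M$ compact of dimension $n$ and $\Sigma$ any closed subset. The metric $g$ is smooth on $X$, is comparable to a metric on $M$, and satisfies a sign condition on $\ddb\omega^{n-1}$. A stable bundle $(E,\ol\pa_E,K)$ with $|\Lambda F_K^\perp|\in L^\infty$ is then asserted to have a HE metric $H$ \emph{compatible} with $K$: the endomorphism $h=K^{-1}H$ is bounded, $\det h=1$, and $|\ol\pa_Eh|\in L^2$.

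In the work on singular K\"ahler and Gauduchon metrics \cite{CGNPPW,Pa,Ji}, the base metric is also smooth on the open set where the equation is solved. Bounded measurable metrics appear in the theory of instantons on four-manifolds of Donaldson-Sullivan \cite{DS}. The purpose of this paper is to solve \eqref{HE} for such metrics in every dimension.

Throughout, $M$ is a compact connected complex manifold of dimension $n$ with a smooth Gauduchon metric $g_0$. The set $\Sigma\subsetneq M$ is closed, possibly empty, and $X=M\setminus\Sigma$. We assume that
\begin{equation}\label{setting}
g\text{ is a measurable Hermitian metric on }X,\qquad \kappa^{-1}g_0\le g\le\kappa g_0,
\end{equation}
and that $(E,\ol\pa_E,K)$ is a smooth Hermitian holomorphic bundle on $X$ with
\begin{equation}\label{Lp}
|\Lambda F_K^\perp|\in L^p(X)\quad\text{for some }n<p<\infty .
\end{equation}
A \emph{weight} is a function $\phi\in L^{p'}(X)$, $p'=p/(p-1)$, which is positive almost everywhere and satisfies $\ddb(\phi\,\omega^{n-1})\le0$ as a current on $X$. We define $\phi$-stability as in \cite{Si}, with $\phi\dvol_g$ in place of $\dvol_g$. We say that $H$ is \emph{$\phi$-compatible} with $K$ if
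\[
\det h=1,\qquad |h|\in L^\infty(X),\qquad \int_X|\ol\pa_Eh|^2\phi\dvol_g<\infty .
\]
For measurable $g$, a HE metric is a limit of smooth approximate solutions (Definition \ref{defHE}), and its derivatives are approximate derivatives.

\begin{theorem}\label{thm1}
Under \eqref{setting} and \eqref{Lp}, weights exist. Let $\phi$ be any weight, and assume one of the following.
\begin{enumerate}
\item[(A)] $\phi^{-1}\in L^\infty_{\loc}(X)$.
\item[(B)] $M$ is projective, or just Moishezon, and $(E,K)$ has moderate growth in the sense of Definition \ref{defmod}. The latter holds if $(E,K)$ extends smoothly to $M$.
\item[(C)] $n=2$ and $\Sigma=\emptyset$.
\end{enumerate}
If $(E,\ol\pa_E,K)$ is $\phi$-stable, then it has a HE metric $H$ which is $\phi$-compatible with $K$. The metric $H$ is locally H\"older continuous, solves \eqref{HE} almost everywhere and in the viscosity sense, and is smooth on every open set where $g$ is smooth.
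\end{theorem}

\begin{theorem}\label{thm2}
In the same three cases, if $(E,\ol\pa_E,K)$ is $\phi$-semi-stable, then for every $\delta>0$ it has a $\delta$-HE metric $H$ which is $\phi$-compatible with $K$. In particular, the eigenvalues of $\sqrt{-1}\Lambda F_H^\perp$ lie in $[-\delta,\delta]$ almost everywhere.
\end{theorem}

If $\ddb\omega^{n-1}\le0$, then $\phi=1$ is a weight satisfying (A). We thus obtain \cite[Theorems 1.1, 1.2]{WZ} for measurable $g$, and with $L^p$ in place of $L^\infty$. The arXiv version of \cite{WZ} prints the sign $\ddb\omega^{n-1}\ge0$. Its integration by parts needs the sign $\le0$, and Proposition \ref{example} shows that Theorem 1.1 there fails with the printed sign.

If $g$ is smooth on $X$, there is always a smooth positive weight, so (A) holds with no sign condition. If $\Sigma$ has positive measure or disconnects $M$, neither stability nor (A)--(C) is needed (Remark \ref{large}).

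Cases (B) and (C) ask nothing of $g$ beyond \eqref{setting}. In the compact case we also prove the converse.

\begin{theorem}\label{thm3}
Let $\Sigma=\emptyset$. The $\phi$-degree of a subsheaf $\cS$ is the cohomological pairing of $c_1(\cS)$ with $\phi\,\omega^{n-1}$, up to a universal constant. If $E$ is indecomposable and has a HE metric, then $E$ is $\phi$-stable for some weight $\phi$.
\end{theorem}

\begin{corollary}[Kobayashi-Hitchin correspondence]\label{cor}
Let $M$ be a projective manifold or a compact complex surface. Let $g$ be any measurable Hermitian metric comparable to a smooth one, and let $E$ be an indecomposable holomorphic bundle on $M$. Then
\begin{center}
$E$ has a HE metric $\Leftrightarrow$ $E$ is $\phi$-stable for some weight $\phi$.
\end{center}
\end{corollary}

For example, a stable bundle on $\mathbb P^n$ has a HE metric for every such $g$.

The proof treats $\sqrt{-1}\Lambda\pa\ol\pa$ as an operator in nondivergence form. We smooth $g$ and $\phi$ together, keeping the sign of $\ddb(\phi\,\omega^{n-1})$. We then solve the perturbed equation of \cite{UY} on an exhaustion, as in \cite{ZZZ,WZ}. The estimates come from Krylov-Safonov theory, so they involve no derivatives of $g$.

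If the solutions blow up, their limit is a measurable subbundle whose energy is finite only against $\phi$. Since $\phi$ may degenerate, the regularity theorem of \cite{UY} does not apply in general. In case (B) we show instead that the Pl\"ucker coordinates of the limit are algebraic functions, by a count of dimensions in the manner of Siegel \cite{Sie}. Conditions (A)--(C) enter only in proving that the limit is coherent, and we do not know whether they can be dropped. We make no claim of uniqueness; for measurable coefficients it can fail even for linear equations \cite{Na}.

\textbf{Organization of this paper.} Section 2 contains the definitions and the local theory. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3. Section 4 proves Theorem \ref{thm3} and gives the example concerning the sign.

\section{Preliminaries}
We write $P=\sqrt{-1}\Lambda\pa\ol\pa$, $\Phi(H)=\sqrt{-1}\Lambda F_H^\perp$ and $d\mu=\phi\dvol_g$. A subscript $j$ on $P,\Phi,\Lambda$ refers to a metric $g_j$. A metric is \emph{admissible} if it satisfies the bounds in \eqref{setting}; we enlarge $\kappa$ by a fixed factor when necessary. By $\{X_j\}$ we mean an exhaustion of $X$ by compact submanifolds with smooth boundary, with $X_j=M$ if $\Sigma=\emptyset$. Balls are taken in a fixed finite atlas.

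\begin{defn}
For a saturated subsheaf $\cS\subset E$ with $K$-orthogonal projection $\pi$, put
\[
\deg^\perp_\phi(\cS)=\int_X\left(\tr(\pi\Phi(K))-|\ol\pa_E\pi|^2\right)d\mu\in[-\infty,\infty).
\]
The bundle is \emph{$\phi$-stable} (resp.\ \emph{$\phi$-semi-stable}) if $\deg_\phi^\perp(\cS)<0$ (resp.\ $\le0$) whenever $0<\rank\cS<r$.
\end{defn}

By the Chern-Weil formula, $\deg^\perp_\phi(\cS)=\deg_\phi(\cS)-\frac{\rank\cS}{r}\deg_\phi(E)$ when the last degree is finite.

\begin{defn}\label{defHE}
A continuous metric $H$ with $\det H=\det K$ is \emph{$\delta$-HE} if there are smooth admissible $g_j$ and smooth $H_j$ on $X_j$, with $\det H_j=\det K$, such that $g_j\to g$ a.e., $H_j\to H$ locally uniformly, and $\limsup_j\sup_{X_j}|\Phi_j(H_j)|_{H_j}\le\delta$. It is \emph{HE} if this holds with $\delta=0$.
\end{defn}

This is the notion of good solution from the linear theory \cite{CEF}. Since $\Phi(H)$ is unchanged by conformal changes of $H$, fixing $\det H$ is only a normalization.

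\begin{defn}\label{defmod}
$(E,K)$ has \emph{moderate growth} if there are a holomorphic section $\tau\not\equiv0$ of a Hermitian line bundle on $M$ and a meromorphic frame of $E$ on $X$ with the following properties. The frame is a holomorphic frame on $X\setminus\{\tau=0\}$, and in it the matrix $|\tau|^2(\det K)^{-1/r}K$ is bounded.
\end{defn}

A bundle on a Moishezon manifold has a meromorphic frame. Hence this condition holds in (B) when $(E,K)$ extends to $M$.

For a continuous function $u$ we write $u\in\Sub(A)$ if, whenever $\psi\in C^2$ touches $u$ from above at $x$, one has $\sqrt{-1}\Lambda_{g'}\pa\ol\pa\psi(x)\ge-A$ for some admissible $g'$. This class is closed under continuous suprema and locally uniform limits. In coordinates its members are subsolutions of a Pucci operator. So there is $\theta>0$ for which the following hold \cite[Theorem 4.8, Lemma 7.8]{CC}.

First, there is the weak Harnack inequality
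\begin{equation}\label{WH}
\Big(\fint_{B_\rho}(\sup_{B_{2\rho}}u-u)^\theta\Big)^{1/\theta}\le C\Big(\sup_{B_{2\rho}}u-\sup_{B_\rho}u+A\rho^2\Big).
\end{equation}
If $u\in\Sub(A)$ on all of $M$, chains of balls starting at a maximum point give
\begin{equation}\label{WHglobal}
\|\sup\nolimits_Mu-u\|_{L^\theta(M)}\le CA .
\end{equation}
Second, let $u\in\Sub(1)$ and $|u|\le1$ on $B_2$. Let $u^t$ be the least majorant of $u$ such that $u^t-t|z|^2$ is concave. Then
\begin{equation}\label{Lin}
|\{u\ne u^t\}\cap B_1|\le Ct^{-\theta}.
\end{equation}
By Alexandrov's theorem, $u$ therefore has approximate derivatives of order two almost everywhere.

\begin{lemma}\label{compact}
Let $U$ be a connected open set and let $u_j\in\Sub(A)$ on $U$.
\begin{enumerate}
\item If the $u_j$ are smooth and uniformly bounded, a subsequence of $(u_j,du_j)$ converges a.e.\ to some $(u,du)$, where $du$ is the approximate derivative of $u$.
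\item If the $u_j$ are uniformly bounded above and converge a.e.\ to $u\ge-\infty$, then $u>-\infty$ a.e.\ or $u=-\infty$ a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Work in a ball. Along a subsequence, for each $t\in\mathbb N$ the semi-concave functions $u_j^t$ converge locally uniformly, and their gradients converge a.e.\ to the gradient of the limit. By \eqref{Lin}, $(u_j,du_j)$ is Cauchy in measure. Its limit agrees with the $1$-jet of $\lim_ju_j^t$ outside a set of measure $Ct^{-\theta}$, which proves the claim.

(2) If $u$ is finite on a subset of $B_\rho$ of positive measure, then $\sup_{B_\rho}u_j$ is bounded below. By \eqref{WH} and Fatou's lemma, $u$ is finite a.e.\ on $B_\rho$. Now use connectedness.
\end{proof}

We recall two formulas for smooth metrics. For a holomorphic section $s$ without zeros,
\begin{equation}\label{section}
P\log|s|_H^2\ge-|s|_H^{-2}\langle\sqrt{-1}\Lambda F_Hs,s\rangle_H,
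\end{equation}
with equality where $D_Hs=0$. If $\det h=1$, then $P\tr h=\tr((\Phi(K)-\Phi(H))h)+|\ol\pa_Eh\circ h^{-1/2}|^2$. In terms of $q=h/\tr h$ this becomes
\begin{equation}\label{key}
P\log\tr h=\tr\big((\Phi(K)-\Phi(H))q\big)+|\ol\pa_Eq\circ q^{-1/2}|^2 .
\end{equation}

\begin{proposition}\label{Dirichlet}
Let $N$ be a smooth compact Hermitian manifold with possibly empty boundary, and let $\epsilon>0$. There is a smooth $H$ with $\Phi(H)+\epsilon\log h=0$, $\det h=1$ and $H|_{\pa N}=K|_{\pa N}$. On a ball one may also take $\epsilon=0$.
\end{proposition}

With boundary this is \cite[Proposition 3.4]{WZ}; see also \cite{Do92,ZZZ}. Without boundary it is the continuity method of \cite{UY,LY}, for which the Gauduchon condition is not needed. Indeed, $K$ solves the equation with reference metric $K\exp(t\Phi(K)/\epsilon)$ at $t=1$, and we let $t$ decrease to $0$. Openness follows from the pointwise inequality for the linearization in \cite[Section 3.2]{LT}. Closedness follows from the maximum principle bound on $\log h$ and the interior estimates of \cite[Section 3]{WZ}.

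\begin{proposition}\label{regular}
Let $g_j$ be smooth and admissible. Let $H_j$ be smooth with $\det H_j=\det K$, and suppose that $|h_j|$ and $|\Phi_j(H_j)|_{H_j}$ are uniformly bounded.
\begin{enumerate}
\item The $H_j$ are locally uniformly H\"older continuous. A subsequence converges locally uniformly, and its first derivatives converge a.e.\ to those of the limit.
\item Let $H$ be $\delta$-HE and put $\hat H=(\det H)^{-1/r}H$ in a local holomorphic frame. For holomorphic $s$ without zeros, $P\log\hat H(s,s)\ge-\delta$ in the $L^{2n}$-viscosity sense, and likewise for the dual metric. The eigenvalues of $\Phi(H)$ lie in $[-\delta,\delta]$ a.e.
\item A HE metric is smooth on every open set where $g$ is smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in a local frame and normalize all determinants to be $1$.

(1) The argument is modelled on \cite{Ca,Jo}. For positive matrices $A,A'$, let $d(A,A')$ be the largest modulus of an eigenvalue of $\log(A^{-1}A')$. This is a distance. Applying \eqref{section} to constant sections of $E$ and $E^*$, we get $d(H_j,A)\in\Sub(C)$ for every constant $A$.

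Suppose that $H_j(B_\rho)$ has diameter at most $D$, where $D\ge\rho$. Choose a $D/8$-net $A_1,\dots,A_m$ in this set; $m$ is uniformly bounded. Put $M_a(s)=\sup_{B_s}d(H_j,A_a)\in[0,D]$. Given $\eta>0$, there is a radius $s=2^{-i}\rho$, with $i$ bounded in terms of $m$ and $\eta$, such that
\[
\sum\nolimits_a\big(M_a(2s)-M_a(s)\big)+s^2\le\eta D .
\]
For a small fixed $\eta$, \eqref{WH} shows that each set $\{d(H_j,A_a)<M_a(2s)-D/8\}$ fills less than $1/m$ of $B_s$. Take $x\in B_s$ outside all these sets, and $a$ with $d(H_j(x),A_a)\le D/8$. Then $M_a(2s)\le D/4$, so $H_j(B_{2s})$ has diameter at most $D/2$. Iteration gives the H\"older estimate. For constant $v$ we have $H_j(v,v)\in\Sub(C)$, so Lemma \ref{compact} gives the rest.

(2) Let $u=\log H(s,s)$ and $u_j=\log H_j(s,s)$. Suppose that $\psi\in W^{2,2n}$ satisfies $P\psi\le-\delta-\eta$ with $\eta>0$, and that $u-\psi$ has a local maximum. Adding a small quadratic to $\psi$, we make the maximum strict and keep $P\psi\le-\delta$. The negative part of $P_j(u_j-\psi)$ tends to $0$ in $L^{2n}$. This contradicts the Alexandrov-Bakelman-Pucci (ABP) estimate, and proves the viscosity inequality.

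A viscosity inequality holds for all second order superjets at almost every point \cite[Section 3]{CCKS}. By \eqref{Lin}, the approximate $2$-jet of $u$ is a superjet a.e. Let $s$ run through a countable dense set of affine maps. By continuity, at almost every point $Pu\ge-\delta$ for all $1$-jets of $s$. The case of equality in \eqref{section} gives $\Phi(H)\le\delta$ a.e. The dual metric gives the lower bound.

(3) On a ball, let $H'$ be a smooth HE metric for $g$ whose boundary values are $\eta$-close to those of $H$. Suppose that $\log(H(v,v)/H'(v,v))+\eta|z|^2$ attains its maximum at $(x,v)$ with $x$ interior. Choose $s$ with $s(x)=v$ and $D_{H'}s(x)=0$. Then $\psi=\log H'(s,s)-\eta|z|^2$ contradicts (2). Hence $H\le e^{C\eta}H'$. Since the determinants agree, $H$ is a uniform limit of smooth HE metrics for $g$. The interior estimates show that it is smooth.
\end{proof}

\section{Solvability of Hermitian-Einstein equations}
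The zeroth order estimate uses an auxiliary Monge-Amp\`ere equation, a device applied to linear estimates in \cite{GPS}.

\begin{lemma}\label{barrier}
For $0\le f\in L^p(M)$ there is a constant $C_f$ with the following property. Let $0\le\epsilon\le1$ and let $u\ge0$ be continuous on $M$. Suppose that on $\{u>0\}$ the function $u$ is smooth and $P'u\ge\epsilon u-f$ a.e., where $P'$ comes from a smooth admissible metric on that set. Then
\[
\epsilon\sup u\le C_f,\qquad \|\sup u-u\|_{L^\theta(M)}\le C_f .
\]
\end{lemma}
\begin{proof}
Since $p/n>1$, the main theorem of \cite{KN} gives $c>0$ and a continuous $\omega_0$-plurisubharmonic function $w$ with $(\omega_0+\ddb w)^n=c(1+f)^n\omega_0^n$. On $\{u>0\}$ the function $f'=(\epsilon u-P'u)_+$ is continuous and at most $f$.

A lower bound for a Monge-Amp\`ere measure by a continuous density also holds in the viscosity sense \cite[Section 1]{EGZ}. Apply this locally to $w+C|z|^2$ and use the arithmetic-geometric mean inequality. After multiplying $w$ by a constant depending only on $c$ and the fixed data, we get $P'w\ge f'-C$ on $\{u>0\}$ in the viscosity sense.

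Let $\psi$ touch $u+w$ from above at $x$. If $u(x)>0$, then $P'\psi(x)\ge\epsilon u(x)-C$. If $u(x)=0$, then $\psi$ touches $w$ from above, so $\ddb\psi(x)\ge-C\omega_0$. Thus $u+w\in\Sub(C)$, and \eqref{WHglobal} gives the second bound. The first follows by taking $\psi$ constant at a maximum point of $u+w$.
\end{proof}

We shall twice use the function $\beta=(1-|z|^2/\rho^2)_+^m$. If $m$ is large in terms of $\kappa$, a direct computation gives, for every admissible metric,
\begin{equation}\label{bump}
\rho^2P\beta\ge-C\beta,\qquad P\beta\ge0\text{ outside }B_{\rho/4},\qquad \rho^2P\beta\ge c>0\text{ on }B_{\rho/2}\setminus B_{\rho/4}.
\end{equation}

\begin{proposition}\label{weights}
Weights exist. If $g$ is smooth on $X$, there is a smooth positive one.
\end{proposition}
\begin{proof}
We may assume that $X$ and the $X_j$ are connected, since weights on the components can be added with small coefficients. Take smooth admissible $g_j\to g$ a.e. Let $\psi_j>0$ be the principal Dirichlet eigenfunction of the adjoint operator on $X_j$:
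\[
P_j^*\psi_j=-\lambda_j\psi_j,\qquad \lambda_j\ge0,\qquad \int_{X_j}\psi_j\dvol_{g_j}=1.
\]
Testing against a fixed $\beta$ gives $\lambda_j\le C$.

Let $0\le f\in L^p(M)$ be lower semicontinuous, and let $0\le f'\le f$ be smooth. Solve $P_jv-v=-f'$ with zero boundary values. By Lemma \ref{barrier}, $0\le v\le C_f$. Hence
\[
\int f'\psi_j\dvol_{g_j}=(1+\lambda_j)\int v\psi_j\dvol_{g_j}\le CC_f .
\]
Every $L^p$ function is dominated by such an $f$. By the uniform boundedness principle, $\{\psi_j\}$ is bounded in $L^{p'}$. A weak limit $\phi\ge0$ has integral $1$ and satisfies $P^*\phi=-\lambda\phi\le0$, where $\lambda$ is a limit of the $\lambda_j$.

In a chart, $e^{\sqrt{\lambda_j}s}\psi_j\det g_j$ is a positive adjoint solution for $P_j+\pa_s^2$. Such solutions are $A_\infty$ weights, with constants depending only on dimension and ellipticity \cite{FS}. So for a small ball $B$ and $A\subset B$ of positive measure, $\int_B\psi_j\le C(A,B)\int_A\psi_j$. This passes to the limit, and connectedness gives $\phi>0$ a.e. For smooth $g$, elliptic regularity and Harnack's inequality show that $\phi$ is smooth and positive.
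\end{proof}

Next we smooth a given weight. Patching convolutions with a partition of unity would destroy the sign, so a correction term is needed.

\begin{lemma}\label{smooth}
Let $\phi$ be a weight. There are smooth admissible $g_j$ and smooth $\phi_j>0$ on $X_j$ such that $(g_j,\phi_j)\to(g,\phi)$ a.e., $\ddb(\phi_j\omega_j^{n-1})\le0$, and
\begin{equation}\label{approx}
\int_{X_j}(1+|F_K|)\,|\phi_j\omega_j^{n-1}-\phi\,\omega^{n-1}|\to0,\qquad \|\Phi_j(K)-\Phi(K)\|_{L^p(X_j)}\le2^{-j}.
\end{equation}
In case (A), the $\phi_j$ are locally uniformly bounded below by positive constants.
\end{lemma}
\begin{proof}
Since $\int P\beta\,d\mu\le0$, \eqref{bump} gives the doubling property $\mu(B_{\rho/2})\le C\mu(B_{\rho/4})$ for $B_\rho\Subset X$; compare \cite{FS}.

Put $\mathcal D=\ddb$ and $\Omega=\phi\,\omega^{n-1}$. Let $\{\chi_a\}$ be a partition of unity for the atlas. Let $R_a$ be convolution in the $a$-th chart with a standard radial mollifier $\zeta_t$ at scale $t$. We work near a fixed $X_j$, with $t$ small. The operator $R_a$ commutes with $\mathcal D$.

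By Newton's theorem, $\zeta_t-\delta_0$ is the Laplacian of a function supported in $B_t$ whose $L^1$ norm is $O(t^2)$. Thus $R_a-1=N_a\mathcal D$ on functions, where $N_a$ is a convolution operator with a kernel of this size and support. Therefore
\[
R_a-R_b=(R_a-1)R_b-R_a(R_b-1)=(N_aR_b-R_aN_b)\mathcal D .
\]
Let $R=\sum\chi_aR_a$. As $\sum_a[\mathcal D,\chi_a]=0$, we obtain $\mathcal DR=T\mathcal D$, where
\[
T=\sum_a\chi_aR_a+\sum_{a,b}\chi_b[\mathcal D,\chi_a](N_aR_b-R_aN_b).
\]
The commutators have order one. So the last sum has a smooth kernel of size $O(t^{1-2n})$, supported within distance $Ct$ of the diagonal.

Let $\Omega_t=T^*\Omega$, the adjoint being taken for the wedge pairing. For a test function $u\ge0$ we have $\int\mathcal Du\wedge\Omega_t=\int\mathcal D(Ru)\wedge\Omega\le0$. Hence $\ddb\Omega_t\le0$.

Put $\bar\phi_t=\sum R_a(\chi_a\phi)>0$. By doubling, $t^{-2n}\int_{B_{Ct}(x)}\phi\le C'\bar\phi_t(x)$. It follows that
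\[
\Omega_t=\sum\nolimits_aR_a(\chi_a\Omega)+O(t\bar\phi_t).
\]
So $\Omega_t$ is smooth and uniformly comparable to $\bar\phi_t\omega_0^{n-1}$, and it tends to $\Omega$ a.e.\ and in $L^1(X_j)$.

A strictly positive $(n-1,n-1)$-form can be written as $\phi_t\omega_t^{n-1}$ with the volume form $\omega_t^n$ prescribed. We prescribe a mollification of $\omega^n$. Then $\omega_t$ is admissible and $(\omega_t,\phi_t)\to(\omega,\phi)$ a.e. It remains to take $t=t_j$ small enough.
\end{proof}

Fix these $g_j,\phi_j$ and put $d\mu_j=\phi_j\dvol_{g_j}$. For $0<\epsilon\le1$, Proposition \ref{Dirichlet} gives a metric $H_{\epsilon,j}$ on $X_j$ with
\[
\Phi_j(H_{\epsilon,j})+\epsilon\log h_{\epsilon,j}=0,\qquad\det h_{\epsilon,j}=1,\qquad h_{\epsilon,j}|_{\pa X_j}=\id_E .
\]
For $1\le k<r$ set
\[
u^{(k)}=\log\Big(\tbinom rk^{-1}\tr\wedge^kh_{\epsilon,j}\Big)\ge0,\qquad q^{(k)}=\frac{\wedge^kh_{\epsilon,j}}{\tr\wedge^kh_{\epsilon,j}},\qquad L_{\epsilon,j}=\sup_{X_j}u^{(1)} .
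\]
Let $\Phi_j(K)$ act on $\wedge^kE$ as a derivation. Applying \eqref{key} to $\wedge^kE$ and using $\tr(q\log q)\ge-\log\binom rk$, we find
\begin{equation}\label{pointwise}
P_ju^{(k)}\ge\epsilon u^{(k)}+\tr(\Phi_j(K)q^{(k)})+|\ol\pa_Eq^{(k)}\circ(q^{(k)})^{-1/2}|_{g_j}^2 .
\end{equation}
Since $\det h_{\epsilon,j}=1$, both $u^{(k)}$ and $du^{(k)}$ vanish on $\pa X_j$. Lemma \ref{smooth} then gives $\int P_ju^{(k)}d\mu_j\le0$, so that
\begin{equation}\label{integral}
\int_{X_j}\Big(\epsilon u^{(k)}+\tr(\Phi_j(K)q^{(k)})+|\ol\pa_Eq^{(k)}\circ(q^{(k)})^{-1/2}|_{g_j}^2\Big)d\mu_j\le0 .
\end{equation}
By \eqref{approx}, a single $f\in L^p$ dominates $|\Phi_j(K)|$ on $X_j$ for all $j$. Extend $u^{(1)}$ by zero to $M$. Lemma \ref{barrier} yields
\begin{equation}\label{osc}
\epsilon L_{\epsilon,j}\le C,\qquad\|L_{\epsilon,j}-u^{(1)}\|_{L^\theta(M)}\le C .
\end{equation}
Moreover $|\log h_{\epsilon,j}|\le C(1+L_{\epsilon,j})$, so $|\Phi_j(H_{\epsilon,j})|_{H_{\epsilon,j}}$ is uniformly bounded.

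\begin{proposition}\label{blowup}
Assume (A), (B) or (C). Suppose that $L_j=L_{\epsilon_j,j}\to\infty$ along a subsequence, for some $\epsilon_j\in(0,1]$. Then there is a saturated subsheaf $\cS$ with $0<\rank\cS<r$ and
\[
\deg_\phi^\perp(\cS)\ge\mu(X)\liminf\epsilon_jL_j .
\]
\end{proposition}
\begin{proof}
Write $H_j=H_{\epsilon_j,j}$. We pass to subsequences freely.

\emph{Step 1: a measurable subbundle.} First, $\Sigma$ has measure zero and $X$ is connected. The former follows from \eqref{osc}, as $u^{(1)}=0$ on $\Sigma$. For the latter, apply Lemma \ref{barrier} to the function equal to $u^{(1)}$ on a component containing a maximum point, and to $0$ elsewhere. If $X$ were disconnected, this function would vanish on one of two fixed components, and $L_j$ would be bounded.

In a local holomorphic frame, the functions $e^{-L_j}H_j(v,v)$ are bounded and belong to $\Sub(C)$ by \eqref{section}. By Lemma \ref{compact}(1), $e^{-L_j}h_j\to b\ge0$ a.e., together with first derivatives. We have $\det b=0$, while $b\ne0$ a.e.\ by \eqref{osc} and Fatou's lemma.

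By \eqref{pointwise}, Lemma \ref{compact}(2) applies locally to each $u^{(k)}-kL_j$. Hence $b$ has a constant rank $k\in[1,r-1]$ a.e. For this $k$, the endomorphisms $q_j=q^{(k)}$ converge a.e., with first derivatives, to the orthogonal projection $\varpi$ onto the line $\wedge^k\operatorname{im}b$. Also $\epsilon_ju^{(k)}-k\epsilon_jL_j\to0$ a.e., since $\epsilon_j\to0$ by \eqref{osc}.

Let $\pi$ be the orthogonal projection onto $\ker b$. Then $\tr(\Phi(K)\varpi)=-\tr(\Phi(K)\pi)$. The Pl\"ucker embedding is isometric, so $|\ol\pa_E\varpi|=|\ol\pa_E\pi|$. From \eqref{integral}, \eqref{approx} and Fatou's lemma we get
\[
\int_X\big(\tr(\pi\Phi(K))-|\ol\pa_E\pi|^2\big)d\mu\ge k\,\mu(X)\liminf\epsilon_jL_j .
\]
It remains to prove that $\ker b$ agrees a.e.\ with a saturated subsheaf. The annihilator of $\ker\varpi$ is the Pl\"ucker point of $\ker b$ in $\mathbb P(\wedge^kE^*)$. So it suffices to show that this section of $\mathbb P(\wedge^kE^*)$ is meromorphic.

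\emph{Step 2: cases (A) and (C).} We claim that $a_j=\ol\pa_Eq_j\circ q_j^{-1/2}$ is bounded in $L^2_{\loc}$ for the unweighted measure. In case (A) this follows from \eqref{integral}.

In case (C), the Chern-Weil formula on a compact surface shows that $\int(|F_{H_j}^\perp|^2-|\Lambda_jF_{H_j}^\perp|^2)\dvol_{g_j}$ is a topological constant, the norms being those of $H_j$ and $g_j$. Hence $|\Lambda_{g_0}F_{H_j}^\perp|_{H_j}$ is bounded in $L^2$. Now integrate over $M$ the identity \eqref{key} for $\wedge^kE$ and the Gauduchon metric $g_0$. Since $|q_j|_{H_j}\le1$, the claim follows.

Thus $\varpi\in W^{1,2}_{\loc}$ and $\ol\pa_E\varpi=a\circ\varpi$ for a weak limit $a$ of the $a_j$. So $\pi'=\id-\varpi$ satisfies $(\id-\pi')\ol\pa_E\pi'=\ol\pa_E\pi'\circ\pi'=0$. By the regularity theorem of \cite{UY}, such an orthogonal projection is a.e.\ the projection onto a coherent subsheaf. This settles (A) and (C).

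\emph{Step 3: case (B), algebraic dependence.} Take $\tau$ and the frame of Definition \ref{defmod}, and algebraically independent meromorphic functions $y_1,\dots,y_n$ on $M$. Replacing $\tau$ by a multiple, we may assume that the $y_i$ are holomorphic where $\tau\ne0$, and that $|\tau||y_i|$ and $|\tau|(\det K)^{-1/r}K$ are bounded. Put $X^*=X\setminus\{\tau=0\}$. On $X_j\cap X^*$ consider the metrics
\[
G_j=\wedge^k\Big(|\tau|^2e^{-L_j}(\det K)^{-1/r}H_j\Big)
\]
on the trivial bundle $\wedge^k\mathbb C^r$. They satisfy
\begin{equation}\label{G}
|\Lambda_jF_{G_j}|_{G_j}\le C,\qquad G_j\le C|\tau|^k,\qquad G_j|_{\pa X_j}\le Ce^{-kL_j}.
\end{equation}
Their limit has rank one. So $G_j(s,s)\to|\xi(s)|^2$ a.e., where $\xi=(\xi_0,\xi_1,\dots)$ is a bounded measurable covector annihilating $\ker\varpi$. By \eqref{section} and Lemma \ref{compact}(2), we have unique continuation:

$(*)$ \emph{Let $s$ be holomorphic without zeros on a connected open set $U\subset X^*$. If $\xi(s)=0$ on a set of positive measure, then $\xi(s)=0$ a.e.\ on $U$.}

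In particular we may assume that $\xi_0\ne0$ a.e. Fix another index $a$. We must show that $f=\xi_a/\xi_0$ is meromorphic on $X$.

Let $Q(y,w_0,w_a)$ be a polynomial of degree at most $N$ in $y$, and homogeneous of degree $N\geq1$ in $(w_0,w_a)$. It defines a holomorphic section $s_Q$ of $(\wedge^k\mathbb C^r)^{\otimes N}$ on $X^*$. We have, boundedly and a.e.,
\[
v_j=|\tau|^{2N}|s_Q|^2_{G_j}\longrightarrow|F_Q|^2,\qquad F_Q=|\tau|^NQ(y,\xi_0,\xi_a).
\]
By \eqref{section} and \eqref{G}, $P_j\log v_j\ge-CN$ where $v_j>0$. Here and below $C$ is independent of $N$, $Q$ and $j$.

Fix $\eta>0$. By \eqref{G}, for large $j$ the set $\{v_j\ge\eta\}$ is compact in the interior of $X_j\cap X^*$. So $\tilde v_j=\max(v_j,\eta)$ extends by $\eta$ to $M$, and $\log\tilde v_j\in\Sub(CN)$ on $M$. Apply \eqref{WH} to the ball of radius $cN^{-1/2}$ about a maximum point. It shows that $\tilde v_j\ge C^{-1}\sup\tilde v_j$ on half of that ball. Thus $\sup\tilde v_j\le CN^n\int_M\tilde v_j$. Letting $j\to\infty$ and then $\eta\to0$, we obtain
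\begin{equation}\label{Bergman}
\|F_Q\|^2_{L^\infty(M)}\le CN^n\|F_Q\|^2_{L^2(M)} .
\end{equation}
Let $F_1,\dots,F_d$ be an $L^2$-orthonormal basis of the space of all $F_Q$. Applying \eqref{Bergman} to a countable dense set of unit linear combinations gives $\sum|F_i|^2\le CN^n$ a.e. Integrating, we get $d\le CN^n$.

On the other hand, the polynomials $Q$ form a space of dimension $(N+1)\binom{N+n}{n}$. For large $N$ there is therefore a $Q\ne0$ with $Q(y,1,f)=0$ a.e.

\emph{Step 4: case (B), single-valuedness.} By Step 3, $f$ is a.e.\ a root of a monic square-free polynomial with coefficients in the field $\mathbb C(y_1,\dots,y_n)$. Outside a proper analytic subset of $M$ containing $\{\tau=0\}$, the roots are locally distinct holomorphic functions. On a small ball in $X$ avoiding this subset, $f$ equals one root $f_0$ on a set of positive measure. Applying $(*)$ to $s=e_a-f_0e_0$ gives $f=f_0$ a.e.\ on the ball.

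So $f$ is holomorphic on $X$ outside an analytic subset. As a root of a monic polynomial with meromorphic coefficients, it becomes locally bounded after multiplication by a common denominator. Hence $f$ is meromorphic on $X$. Since the frame is meromorphic, the proof is complete.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm1}}}]
Weights exist by Proposition \ref{weights}. Take any $\epsilon_j\to0$. By stability and Proposition \ref{blowup}, $L_{\epsilon_j,j}$ is bounded. So $h_j=h_{\epsilon_j,j}$ and its inverse are uniformly bounded, and $\Phi_j(H_j)=-\epsilon_j\log h_j\to0$ uniformly.

By Proposition \ref{regular}, a subsequence converges to a HE metric $H$ with the stated regularity, with $h$ bounded and $\det h=1$. Take $k=1$ in \eqref{integral}, and note that $h_j=(\det q^{(1)})^{-1/r}q^{(1)}$. This gives $\int|\ol\pa_Eh_j|^2d\mu_j\le C$. By Fatou's lemma, $\int_X|\ol\pa_Eh|^2d\mu\le C$.
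\end{proof}

In case (A) the last bound also gives $h\in W^{1,2}_{\loc}$, so $\ol\pa_Eh$ is the distributional derivative.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm2}}}]
For fixed $\epsilon$, the numbers $L_{\epsilon,j}$ are bounded by \eqref{osc}. As above, a subsequence of $H_{\epsilon,j}$ converges to a metric $H_\epsilon$ which is $\phi$-compatible with $K$. It is $\delta$-HE with $\delta=C(\epsilon+\limsup_j\epsilon L_{\epsilon,j})$. If this did not tend to $0$ with $\epsilon$, a diagonal sequence would satisfy $L_j\to\infty$ and $\liminf\epsilon_jL_j>0$. Proposition \ref{blowup} would then contradict semi-stability.
\end{proof}

When $g$ and $\phi$ are smooth on $X$, one may take $g_j=g$ and $\phi_j=\phi$. Then $H_\epsilon$ is smooth.

\begin{remark}\label{large}
Suppose that $\Sigma$ has positive measure or that $X$ is disconnected. The beginning of Step 1 bounds $L_{\epsilon,j}$ with no further hypothesis. So the conclusion of Theorem \ref{thm1} holds for every bundle satisfying \eqref{Lp} and every weight.
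\end{remark}

\section{Stability of Hermitian-Einstein bundles}
Until Proposition \ref{example} we assume $\Sigma=\emptyset$. Then $\int_MPu\,d\mu=0$ for every smooth $u$.

Let $\cS\subset E$ be saturated of rank $k$. It defines a holomorphic section $\sigma$ of $\wedge^kE\otimes(\det\cS)^{-1}$ whose zero set $Z$ has codimension at least two. Fix a smooth metric on $\det\cS$ with $\log|\sigma|_K^2\le-2$. Put $\vartheta=\sqrt{-1}(F_{\det\cS}-\frac kr\tr F_K)$. If $H$ is smooth and $\det H=\det K$, then outside $Z$,
\begin{equation}\label{CW}
P\log|\sigma|_H^2=\Lambda\vartheta-\tr(\pi_H\Phi(H))+|\ol\pa_E\pi_H|_H^2 .
\end{equation}
Since $\phi$ may be unbounded, we have to check that no degree is lost on $Z$.

\begin{lemma}\label{degree}
$\deg_\phi^\perp(\cS)=\int_M\Lambda\vartheta\,d\mu$.
\end{lemma}
\begin{proof}
Let $v=\log|\sigma|_K^2$ and $v_t=\log(|\sigma|_K^2+t)$ for small $t>0$. By \eqref{CW}, we must show that $\int_{M\setminus Z}Pv\,d\mu=0$.

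We have $Pv_t\ge-C$. Integrating $P\log(-v_t)$ gives $\int|\pa v_t|^2v_t^{-2}d\mu\le C$. Since $\phi\in L^{p'}$, we have $v\in L^m(\mu)$ for all $m<\infty$. Hence $|\pa v|\in L^m(\mu)$ for all $m<2$. As $t\to0$, the measures $Pv_t\,\mu$ have total mass zero and converge to $Pv\,\mu+\nu$. Here $\nu\ge0$ is supported on $Z$, and for smooth $\chi$,
\begin{equation}\label{nu}
\int\chi\,d\nu=-\int_{M\setminus Z}\big(\chi Pv+2\operatorname{Re}\langle\pa\chi,\pa v\rangle+vP\chi\big)d\mu .
\end{equation}

The set $Z$ is a countable union of compact sets $Y$, each contained in $\{z_1=z_2=0\}$ in some chart. Put $s=|z_1|^2+|z_2|^2+\rho^2$. Uniform ellipticity gives $P\log s\ge c/s$, and so $Ps^{-\gamma}\le-c's^{-1-\gamma}$ for small $\gamma>0$. Let $\chi_0$ be a cut-off function equal to $1$ near $Y$. Integrating $P(\chi_0^2s^{-\gamma})$, we get
\[
\int\chi_0^2s^{-1-\gamma}d\mu\le C\int_{\operatorname{supp}\chi_0}s^{-\gamma}d\mu\le C .
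\]
Thus the $\rho$-neighbourhood of $Y$ has $\mu$-measure $O(\rho^{2+2\gamma})$.

Take $0\le\chi\le1$ supported in this neighbourhood and equal to $1$ on $Y$, with $|\nabla^i\chi|\le C\rho^{-i}$ for $i=1,2$. By H\"older's inequality, the right side of \eqref{nu} tends to $0$ with $\rho$. Hence $\nu=0$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm3}}}]
The first assertion is Lemma \ref{degree}. Let $H$ be HE, with $g_j,H_j$ as in Definition \ref{defHE}. Let $\mu_j$ be the smooth probability measure annihilating the image of $P_j$. By the proof of Proposition \ref{weights}, the densities converge weakly in $L^{p'}$ to a weight $\phi$, along a subsequence.

Let $0<\rank\cS<r$ and $\pi_j=\pi_{H_j}$. By Lemma \ref{degree}, $c_j=\int\Lambda_j\vartheta\,d\mu_j$ tends to $\deg_\phi^\perp(\cS)$. The same lemma, applied to $g_j$ and $H_j$, gives
\begin{equation}\label{small}
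c_j=o(1)-\int_M|\ol\pa_E\pi_j|^2d\mu_j .
\end{equation}
So $\deg_\phi^\perp(\cS)\le0$. We suppose that equality holds and show that $E$ splits.

Solve $P_jw_j=\Lambda_j\vartheta-c_j$, normalized so that $v_j=\log|\sigma|^2_{H_j}-w_j$ has supremum $0$. The $w_j$ are equicontinuous, by \eqref{WHglobal} for $\pm w_j$ and the Krylov-Safonov estimate. By \eqref{CW}, $P_jv_j=|\ol\pa_E\pi_j|^2+o(1)$ outside $Z$. Applying \eqref{WHglobal} to $\max(v_j,-1)$, we see that $v_j\to0$ in measure, hence locally uniformly outside $Z$.

Work in a holomorphic frame adapted to $\cS$ on a ball outside $Z$, with determinants normalized to be $1$. Then $\pi_j=\left(\begin{smallmatrix}1&f_j\\0&0\end{smallmatrix}\right)$, where $f_j$ is a smooth function of $H_j$. By Proposition \ref{regular}, $f_j\to f$ uniformly and $\ol\pa f_j\to\ol\pa f$ a.e. From \eqref{small} we get $\int\min(1,|\ol\pa f|^2)d\mu=0$, so $\ol\pa f=0$ a.e. We must show that this holds in the sense of distributions.

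The off-diagonal block of $F_{H_j}$ is the covariant $(1,0)$-derivative of the second fundamental form $\ol\pa f_j$, up to sign. Therefore
\[
|P_jf_j|\le C|dH_j||\ol\pa f_j|+o(1),\qquad\text{while}\qquad P_j\tr H_j\ge c|dH_j|^2-o(1).
\]
Let $\ell$ be a real linear functional and $\eta>0$. For a suitable $C_\eta$,
\[
P_j\big(\ell(f_j)+\eta\tr H_j+C_\eta v_j\big)\ge-o(1).
\]
Letting $j\to\infty$ and then $\eta\to0$, we find that $u=\ell(f)\in\Sub(0)$. Since $\ol\pa f=0$ a.e., the approximate Euclidean Laplacian of $u$ vanishes a.e.

Let $u_0$ be the harmonic function with the boundary values of $u$ on a smaller ball. Suppose that $u>u_0$ somewhere. For small $\eta$, the maximum of $u-u_0+\eta|z|^2$ then exceeds its boundary values. Apply the ABP estimate \cite[Theorem 3.2]{CC} on a slightly smaller ball. It shows that this function is touched from above by an affine function on a set of positive measure. This is impossible, because its approximate Laplacian is positive a.e.

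So $u\le u_0$, and replacing $\ell$ by $-\ell$ gives $u=u_0$. Thus $f$ is smooth, hence holomorphic. The idempotent $\pi_H$ is holomorphic outside $Z$ and extends across $Z$, contradicting indecomposability.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{thm3} and cases (B), (C) of Theorem \ref{thm1}. Finally we show that the sign in the definition of a weight cannot be reversed.

\begin{proposition}\label{example}
There are a compact complex surface $M$, a closed subset $\Sigma$, and a smooth admissible $g$ on $X$ with $\ddb\omega>0$, for which the following holds. Some bundle $(E,\ol\pa_E,K)$ with $|\Lambda F_K|\in L^\infty$ is stable with respect to $\dvol_g$, but has no HE metric compatible with $K$.
\end{proposition}
\begin{proof}
Let $M=\mathbb C^2/(\mathbb Z^2+\sqrt{-1}\mathbb Z^2)$, with $z=x+\sqrt{-1}y$, and let $\Sigma=\{x=0\}$. On $\mathbb R^2/\mathbb Z^2$ put $b_{ik}=\chi x_ix_k/|x|^2$, where $\chi$ is a cut-off function equal to $1$ near $0$. Then $\sum\pa_i\pa_kb_{ik}=2\pi\delta_0-\gamma$, with $\gamma$ smooth and $\int\gamma=2\pi$. Solve $\Delta v=2\pi-\gamma$. For small $t>0$ define $\omega$ by
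\[
\ddb u\wedge\omega=4\sum a_{ik}u_{z_i\ol z_k}\,dx\,dy,\qquad a=I+t(vI-b).
\]
Then $\omega=\omega_0+O(t)$ with $\omega_0$ flat, and $\ddb\omega=2\pi t\,dx\,dy>0$ on $X$.

Near $\Sigma$ we have $\sum a_{ik}\pa_i\pa_k\log|x|=t|x|^{-2}>0$. Let $u$ be bounded on $X$ with $Pu\ge0$. Applying the maximum principle to $u+\eta\log|x|$ near $\Sigma$ and letting $\eta\to0$, we see that $u$ attains its supremum. So every such $u$ is constant.

Let $E$ have a smooth frame $e_1,e_2$ with $\ol\pa_Ee_1=0$ and $\ol\pa_Ee_2=d\ol z_1\otimes e_1$. Put $K=\operatorname{diag}(e^w,e^{-w})$, where $0\le w\in C_c^\infty(X)$ is nonzero and independent of $t$. Then $\deg E=0$, and
\[
\deg(\mathcal Oe_1)=-\int_X\ddb w\wedge\omega=-2\pi t\int_Xw\,dx\,dy<0 .
\]

Any other saturated subsheaf $\cS$ of rank one is generically spanned by $e_2+fe_1$, where $f+\ol z_1$ is meromorphic on the tube over $\mathbb R^2\setminus\mathbb Z^2$. By Bochner's theorem, the envelope of holomorphy of this tube is $\mathbb C^2$. Meromorphic functions extend to the envelope \cite{KS}. So $\cS$ extends to $M$ and is isomorphic to $\mathcal O(-D)$, where $D$ is the polar divisor of $f$. We have $D\ne0$, because $d\ol z_1$ is not $\ol\pa$-exact on $M$. Hence $\vol D\ge c>0$.

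The curvature form $\Theta$ of $K|_\cS$ satisfies $\Theta\le C\omega_0$ and $\int\Theta\wedge\omega_0=-2\pi\vol D$. Thus $\int|\Theta|\le C(1+\vol D)$, and
\[
\deg\cS\le-2\pi\vol D+Ct(1+\vol D)<0
\]
for small $t$, uniformly in $\cS$. So $(E,\ol\pa_E,K)$ is stable.

Suppose that $H$ is a compatible HE metric. Then $\log|e_1|_H^2$ is bounded and $P\log|e_1|_H^2=|\ol\pa_E\pi_H|_H^2$, where $\pi_H$ projects onto $\mathcal Oe_1$. So this function is constant, and the orthogonal complement of $e_1$ is holomorphic. The corresponding $f$ has no poles on $X$. Its divisor $D\ne0$ then lies in the totally real set $\Sigma$, which is impossible.
\end{proof}

\end{document}
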